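# Semiconjugacies and centralizers of holomorphic maps of zero hyperbolic step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contreras, Díaz-Madrigal and Gumenyuk proved that a map commuting with a parabolic self-map of the disc of zero hyperbolic step is a translation in the Koenigs coordinate. We extend this to semiconjugacies between two different maps, on arbitrary hyperbolic Riemann surfaces. If the maps have steps $\delta_n$ and $\varepsilon_n$, every semiconjugacy is a translation provided $\liminf\delta_n\log(1/\varepsilon_n)<2\pi$. The constant $2\pi$ is sharp, and we find the exact threshold for every other form a semiconjugacy can take. We also determine exactly which subsemigroups of $\mathbb C$ occur as centralizers.

## 1. Introduction

Hyperbolic distances $d$ have curvature $-1$, so the density on the unit disc $\mathbb D$ is $2/(1-|z|^2)$. We write $B(x,R)$ for hyperbolic balls and $f^n$ for iterates. All maps are holomorphic.

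A self-map $f$ of a hyperbolic Riemann surface $X$ is a **zero-step map** if it has no fixed point, no orbit tends to a puncture of $X$, and
$$\delta_n(f):=d(f^n(x),f^{n+1}(x))\to0$$
for some $x\in X$. On $\mathbb D$ these are exactly the parabolic self-maps of zero hyperbolic step.

A **Koenigs function** of $f$ is a function $h:X\to\mathbb C$ with $h\circ f=h+1$ that is injective on a domain $V$ satisfying
$$f(V)\subset V,\qquad \bigcup_n (f^n)^{-1}(V)=X,\qquad \bigcup_n (h(V)-n)=\mathbb C .$$
Sections 2 and 3 show that every zero-step map has a Koenigs function $h_f$, unique up to an additive constant. They also show that changing $x$ multiplies $\delta_n(f)$ by $1+o(1)$.

A **semiconjugacy** from $f$ to $g$ is a map $\psi$ with $\psi\circ f=g\circ\psi$. The **centralizer** $Z(f)$ is the semigroup of self-maps commuting with $f$, with the topology of locally uniform convergence.

### Previously known results

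The main theorem of Contreras, Díaz-Madrigal and Gumenyuk [CDG1, Theorem 4.1] concerns a zero-step map $\varphi$ of $\mathbb D$. It says that $\psi\ne\mathrm{id}$ commutes with $\varphi$ if and only if the two maps have the same Denjoy–Wolff point and $h_\varphi\circ\psi=h_\varphi+c$ for a constant $c$. This answered a question of Gentili and Vlacci, following work of Cowen [C2] and Bisi–Gentili [BG]. The same paper shows that:

- $\psi\mapsto c$ identifies $Z(\varphi)$ with a closed subsemigroup of $\mathbb C$ containing $0$ and $1$ (Theorem 4.8);
- $\varphi$ is univalent if the identity is not isolated in $Z(\varphi)$ (Theorem 4.4).

The univalent case was treated earlier in [CDG0]. The sequels [CDG2, CDG3] deal with positive step. To my knowledge, [CDG1] remains the best result for zero step.

Semiconjugacies to automorphisms were studied in [PC], and those between linear fractional maps in [CDMV]. Contreras, Díaz-Madrigal and Pommerenke characterized $h_\varphi$ among the solutions of Abel's equation by univalence on hyperbolic discs along an orbit; see [CDG1, Theorem 2.13]. Pranger [Pr] described the centralizers of locally univalent self-maps of $\mathbb D$ with an attracting interior fixed point.

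### New results

For zero-step maps $f,g$ put
$$L(f,g)=\liminf_{n\to\infty}\ \delta_n(f)\,\log\frac1{\delta_n(g)}\in[0,\infty].$$
This does not depend on the base points, and $L(f,f)=0$.

Let $P(w)=\sum_{m\in\mathbb Z}a_me^{2\pi imw}$ be an entire function of period $1$. Put $\kappa(P)=0$ if $P$ is constant, and $\kappa(P)=\infty$ if $P$ is not a trigonometric polynomial. Otherwise let $\kappa(P)$ be the hyperbolic density at $0$ of the strip or half-plane
$$\Sigma_P=\{\xi:\ -2\pi m\operatorname{Im}\xi<1\text{ whenever }a_m\ne0\}.$$
Explicitly, let $[-q,p]$ be the smallest interval containing $0$ and all $m$ with $a_m\neq0$. Then
$$\kappa(P)=2\pi\max(p,q)\ \text{ if }pq=0,\qquad \kappa(P)=\frac{2\pi^2pq}{(p+q)\sin\frac{\pi p}{p+q}}\ \text{ if }pq>0 .$$
By monotonicity of the hyperbolic density, $\kappa(P)\ge2\pi\max(p,q)$.

**Theorem 1.** *Let $f:X\to X$ and $g:Y\to Y$ be zero-step maps.*

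*(a) Suppose $L(f,g)<2\pi$. A map $\psi:X\to Y$ is a semiconjugacy from $f$ to $g$ if and only if $h_g\circ\psi=h_f+c$ for a constant $c$ and $\sup_n d(\psi(f^n(x)),g^n(y))<\infty$ for some $x\in X$, $y\in Y$.*

*(b) In general, every semiconjugacy satisfies*
$$h_g\circ\psi=h_f+P\circ h_f \tag{1}$$
*with $P$ entire of period $1$ and $\kappa(P)\le L(f,g)$. In particular, if $L(f,g)<\infty$, then $P$ is a trigonometric polynomial of degree at most $L(f,g)/2\pi$.*

*(c) Every entire $P$ of period $1$ occurs in (1) for some univalent zero-step maps $f,g$ of $\mathbb D$ with $L(f,g)=\kappa(P)$. In particular, (a) can fail when $L(f,g)=2\pi$.*

The hard implication of [CDG1, Theorem 4.1] is the case $X=Y=\mathbb D$, $f=g$, where $L=0$. Our proof does not use that theorem.

Call $A\subset\mathbb C$ **admissible** if

- **(A1)** $A$ is closed, $0,1\in A$, and $A+A\subset A$;
- **(A2)** $\operatorname{dist}(-n,A)\to\infty$ as $n\to+\infty$;
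- **(A3)** $\mathbb C\setminus A$ is connected.

**Theorem 2.** *(a) For every zero-step map $f$ of a hyperbolic Riemann surface, $\psi\mapsto h_f\circ\psi-h_f$ is an isomorphism of topological semigroups from $Z(f)$ onto an admissible set $A_f$. In particular, $Z(f)$ is abelian.*

*(b) Conversely, every admissible set equals $A_\varphi$ for some locally univalent zero-step map $\varphi$ of $\mathbb D$.*

*(c) An admissible set is realized by a non-univalent zero-step map of $\mathbb D$ if and only if $0$ is isolated in it.*

*(d) Some admissible sets are not realized by any univalent zero-step map of $\mathbb D$.*

Theorem 1 has two consequences for a single map. The first replaces commutation by a much weaker relation and needs no hypothesis on Denjoy–Wolff points.

**Corollary 3.** *Let $f$ be a zero-step map of $X$ and $\psi$ a non-constant self-map of $X$. The following are equivalent:*

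1. *$f^a\circ\psi\circ f^p=f^b\circ\psi$ for some integers $p\ge1$ and $a,b\ge0$;*
2. *$h_f\circ\psi=rh_f+c$ for some rational $r>0$ and some $c\in\mathbb C$.*

*In that case $r=(b-a)/p$.*

The second is a Picard-type uniqueness theorem with no univalence hypothesis.

**Corollary 4.** *Let $f$ be a zero-step map with $\liminf\delta_n(f)\log n<2\pi$. Then every solution of $u\circ f=u+1$ that omits a complex value has the form $h_f+c$. The constant $2\pi$ is sharp.*

Several ideas are borrowed. Rescaling along an orbit goes back to Pommerenke and to Baker–Pommerenke. Condition (A3) and the realization by a covering map are modelled on Pranger's work. Lifting $w\mapsto w+1$ from a plane domain is a standard source of examples; see, for example, [BK]. Lifts of self-maps of Riemann surfaces were studied in [MP], and for plane domains the existence of a zero-step lift is in [BFJK]. Section 3 proves what we need directly, by a commutator argument of Zassenhaus type.

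## 2. Koenigs functions and rescaling

We use the following known theorem. The existence of $H$ is due to Baker–Pommerenke and Cowen [C1], and the choice of $V$ to Contreras, Díaz-Madrigal and Pommerenke; see [CDG1, Theorems 2.5 and 2.9].

**Theorem K.** *Every zero-step map $F$ of $\mathbb D$ has a Koenigs function $H$. The set $V=\{z:d(z,F(z))<\log2\}$ is a domain and can be used in the definition of $H$.*

Distance $\log 2$ corresponds to pseudohyperbolic distance $1/3$. We write $\Omega=H(V)$ and $H_V=H|_V$. Liouville's theorem, applied to $H_V^{-1}$, gives $\Omega\neq\mathbb C$.

The following factorization is standard.

**Lemma 5.** *Let $h$ be a Koenigs function of $f$, and let $u\circ f=u+1$. Then $u=h+P\circ h$ with $P$ entire of period $1$. Koenigs functions are unique up to an additive constant.*

*Proof.* Put $E(w)=u((h|_V)^{-1}(w+n))-n$, where $n$ is such that $w+n\in h(V)$. This is independent of $n$. It defines an entire function with $E(w+1)=E(w)+1$ and $u=E\circ h$. If $u$ is also a Koenigs function, then by symmetry $E$ has an entire left inverse. So $E$ is affine, and its slope is $1$. ∎

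For a self-map $F$ of $\mathbb D$ put
$$s_F(z)=\sinh\tfrac12d(z,F(z))=\frac{|F(z)-z|}{\sqrt{(1-|z|^2)(1-|F(z)|^2)}}.$$

**Lemma 6.** *If $F$ has no fixed point, then $s_F(z)\le e^{2d(z,z')}s_F(z')$ for all $z,z'\in\mathbb D$.*

*Proof.* Pass to the upper half-plane, with the Denjoy–Wolff point at $\infty$. There
$$s_F(w)=\frac{|F(w)-w|}{2\sqrt{\operatorname{Im}w\,\operatorname{Im}F(w)}}.$$
By Wolff's lemma, $F(w)-w$ is either a nonzero real constant or a self-map of the half-plane. The functions $\log|w|$ and $\log\operatorname{Im}w$ are $1$-Lipschitz for the hyperbolic distance. By the Schwarz–Pick lemma, $\log s_F$ is therefore $2$-Lipschitz. ∎

**Lemma 7.** *Let $F$ be a zero-step map of $\mathbb D$, and let $z_n=F^n(z_0)$ be an orbit with $\delta_n=d(z_n,z_{n+1})\to0$. Choose automorphisms $T_n$ of $\mathbb D$ with $T_n(0)=z_n$, and set*
$$u_n(\zeta)=\delta_n\big(H(T_n(\zeta))-H(z_n)\big).$$

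*(a) For every $R$, we have $B(z_n,R)\subset V$ for large $n$.*

*(b) The sequence $(u_n)$ is locally bounded. Each of its limit functions $u$ is univalent, with $u(0)=0$ and $|u'(0)|=2$.*

*(c) $1/\delta_n=O(n)$. For every compact $K\subset\mathbb C$, we have $K+t\subset\Omega$ for all large real $t$.*

*(d) For every $z\in\mathbb D$,*
$$d(F^n(z),z_n)=\big(|H(z)-H(z_0)|+o(1)\big)\delta_n,\qquad d(F^n(z),F^{n+1}(z))\sim\delta_n .$$

*Proof.* (a) This follows from Lemma 6.

(b) By (a), for each $r<1$ the function $u_n$ is univalent on $r\mathbb D$ for large $n$. Koebe's growth theorem on $\frac12\mathbb D$ gives
$$\frac{|u_n'(0)||\zeta|}{(1+2|\zeta|)^2}\le|u_n(\zeta)|\le\frac{|u_n'(0)||\zeta|}{(1-2|\zeta|)^2}. \tag{2}$$
The point $\zeta_n=T_n^{-1}(z_{n+1})$ satisfies $|\zeta_n|=\tanh(\delta_n/2)$ and $u_n(\zeta_n)=\delta_n$. Hence $|u_n'(0)|\to2$. The growth theorem on the discs $r\mathbb D$ now gives local boundedness, and Hurwitz's theorem gives univalence of the limits.

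(c) By Koebe's quarter theorem, $u_n(\frac12\mathbb D)\supset\frac15\mathbb D$ for large $n$. Thus $\Omega$ contains the disc with centre $H(z_0)+n$ and radius $1/(5\delta_n)$. Both claims follow, since $\Omega\ne\mathbb C$ and $\delta_n\to0$.

(d) Put $t=H(z)-H(z_0)$. For large $n$ we have $F^n(z)\in V$, and $\delta_nt=u_n(\eta_n)$ for some $|\eta_n|<\frac12$. Injectivity of $H_V$ gives $T_n(\eta_n)=F^n(z)$. By (2), first $\eta_n\to0$, and then $2|\eta_n|=(|t|+o(1))\delta_n$. This proves the first formula. The second follows from it and Lemma 6. ∎

## 3. Riemann surfaces

Let $\Pi:\mathbb D\to X$ be the universal covering, with deck group $\Gamma$. We use repeatedly that two lifts of the same map coincide if they agree at one point.

**Lemma 8.** *There is an absolute constant $\eta\in(0,\frac14)$ with the following property. Let $\Phi$ be a lift of a fixed-point-free self-map $f$ of $X$, and let $d(z,\Phi(z))<\eta$. If some nontrivial element of $\Gamma$ moves $z$ by at most $1$, then $\Phi$ commutes with a nontrivial element of $\Gamma$.*

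*Proof.* Assume $z=0$. Choose $\gamma\in\Gamma\setminus\{\mathrm{id}\}$ minimizing $|\gamma(0)|$, and put $a=\Phi(0)$, $b=\gamma(0)$. Then $|a|,|b|<\frac12$. Below, $C$ and $c$ denote positive absolute constants.

Let $E$ be a fixed-point-free self-map of $\mathbb D$ with $|E(0)|\le\frac12$. Lemma 6 gives $|E(\zeta)-\zeta|\le C|E(0)|$ for $|\zeta|\le\frac34$. Cauchy's estimate then gives
$$|E(\zeta)-\zeta-E(0)|\le C|E(0)||\zeta|\qquad(|\zeta|\le\tfrac12).$$
Applying this to $\Phi$ and to $\gamma$, we find that both $\Phi(\gamma(0))$ and $\gamma(\Phi(0))$ are within $C|a||b|$ of $a+b$. Both points lie over $f(\Pi(0))$, and for small $\eta$ both lie in $\frac34\mathbb D$.

On the other hand, if $\gamma'\in\Gamma\setminus\{\mathrm{id}\}$ and $\zeta,\gamma'(\zeta)\in\frac34\mathbb D$, then Lemma 6 gives
$$|\gamma'(\zeta)-\zeta|\ge\tfrac7{16}s_{\gamma'}(\zeta)\ge c\,s_{\gamma'}(0)\ge c|b|.$$
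For small $\eta$ this forces $\Phi(\gamma(0))=\gamma(\Phi(0))$. Hence $\Phi\circ\gamma=\gamma\circ\Phi$. ∎

**Proposition 9.** *A zero-step map $f$ of $X$ has a lift $F$ that is a zero-step map of $\mathbb D$, with the following properties.*

*(a) The Koenigs function of $F$ has the form $H=h\circ\Pi$, where $h$ is a Koenigs function of $f$.*

*(b) Let $z,z'$ lie over $x,x'$, and let $R>0$. For large $n$, the map $\Pi$ is injective on $B(F^n(z),R)$, the function $h$ is injective on $B(f^n(x),R)$, and*
$$d(f^n(x),f^n(x'))=d(F^n(z),F^n(z')).$$

*(c) Let $G$ be such a lift of a zero-step map $g$ of $Y$. Every semiconjugacy from $f$ to $g$ lifts to a semiconjugacy from $F$ to $G$.*

*Proof.* Let $(x_n)$ be an orbit of $f$ with steps $\delta_n\to0$, and choose $N$ with $\delta_N<\eta$. We claim:

$(*)$ If $n\ge N$ and $z$ lies over $x_n$, then $d(z,\gamma(z))>1$ for all $\gamma\in\Gamma\setminus\{\mathrm{id}\}$.

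Suppose not, and take a lift $\Phi$ of $f$ with $d(z,\Phi(z))=\delta_n\le\delta_N$. By Lemma 8, $\Phi$ commutes with some $\gamma\in\Gamma\setminus\{\mathrm{id}\}$.

If $\gamma$ is hyperbolic, Heins' lemma [He] says that $\Phi$ is an automorphism with the same axis. It therefore induces a rotation of the annulus $\mathbb D/\langle\gamma\rangle$.

If $\gamma$ is parabolic, $\Phi$ induces a self-map of $\mathbb D/\langle\gamma\rangle\cong\mathbb D\setminus\{0\}$ of winding number one. This extends to a self-map of $\mathbb D$ fixing $0$. By Schwarz's lemma, either it is a rotation or its orbits tend to $0$. In the latter case the orbit $(x_k)$ tends to the puncture of $X$ corresponding to $\gamma$, which is excluded.

In both rotation cases the orbit $(x_k)$ is relatively compact in $X$. Since $\delta_k\to0$, its limit points are fixed by $f$, which is also excluded. This proves $(*)$.

Now take $z_N$ over $x_N$ and a lift $F$ with $d(z_N,F(z_N))=\delta_N$. Put $z_n=F^{n-N}(z_N)$ for $n\ge N$. Then $d(z_n,z_{n+1})<\frac14$. By $(*)$, every other point over $x_{n+1}$ is at distance more than $\frac34$ from $z_n$. Hence $d(z_n,z_{n+1})=\delta_n\to0$. Since $f$ has no fixed point, neither has $F$, so $F$ is a zero-step map.

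(a) Let $z\in\mathbb D$ and $\gamma\in\Gamma$. The points $F^k(z)$ and $F^k(\gamma(z))$ lie in the same fibre, and their distances to $z_{N+k}$ tend to $0$ by Lemma 7(d). By $(*)$ they coincide for large $k$. Thus $H\circ\gamma=H$, and $H=h\circ\Pi$ for some $h$. The domain $\Pi(V)$ shows that $h$ is a Koenigs function.

(b) By Lemma 7(a),(d), $H=h\circ\Pi$ is injective on $B(F^n(z),R)$ for large $n$. This ball projects onto $B(f^n(x),R)$, which gives both injectivity statements. For large $n$, the point $F^n(z')$ is then the only point over $f^n(x')$ in $B(F^n(z),1)$. This gives the equality of distances.

(c) Let $\psi$ be a semiconjugacy. Take $z$ over $x$ and $w$ over $\psi(x)$. For large $n$, let $\Psi$ be the lift of $\psi$ with $\Psi(F^n(z))=G^n(w)$. The points $\Psi(F^{n+1}(z))$ and $G^{n+1}(w)$ lie in the same fibre and in $B(G^n(w),1)$, so they coincide by (b). Hence the lifts $\Psi\circ F$ and $G\circ\Psi$ agree at $F^n(z)$, and so everywhere. ∎

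By (b), the distance estimates in Lemma 7(c),(d) hold on $X$. In particular, $1/\delta_n(g)=O(n)$ for every zero-step map $g$, and therefore
$$L(f,g)\le\liminf_{n\to\infty}\delta_n(f)\log n. \tag{3}$$

**Lemma 10.** *Let $X\subsetneq\mathbb C$ be a domain with $X+1\subset X$ and $\operatorname{dist}(n,\mathbb C\setminus X)\to\infty$. Then $w\mapsto w+1$ is a zero-step map of $X$, with Koenigs function $h(w)=w$.*

*Proof.* If $p\notin X$, then $p-n\notin X$ for all $n\ge0$. So $X$ is hyperbolic and contains no punctured neighbourhood of $\infty$. The orbits tend to $\infty$, so they do not tend to a puncture. The steps tend to $0$ because $X$ contains discs about $n$ with radii tending to $\infty$. Finally, take $V=X$ in the definition of a Koenigs function. ∎

## 4. Semiconjugacies

### Proof of Theorem 1(b)

Lemma 5, applied to $h_g\circ\psi$, gives (1). By Proposition 9 we may assume $X=Y=\mathbb D$. We may also assume that $L=L(f,g)$ is finite and that $P$ is not constant.

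Let $(z_n)$ be an $f$-orbit, with steps $\delta_n$. Then $w_n=\psi(z_n)$ is a $g$-orbit, with steps $\varepsilon_n\le\delta_n$. Normalize $h_f(z_0)=0$; this does not change $\kappa(P)$. Let $T_n,u_n$ be as in Lemma 7 for $f$ and $(z_n)$, and let $S_n,v_n$ be the corresponding objects for $g$ and $(w_n)$.

The map $\psi_n=S_n^{-1}\circ\psi\circ T_n$ fixes $0$, so $|\psi_n(\zeta)|\le|\zeta|$. Evaluate (1) at $T_n(\zeta)$ and at $z_n$, and subtract. Since $P$ has period $1$, we get
$$P\Big(\frac{u_n(\zeta)}{\delta_n}\Big)-P(0)=\frac{v_n(\psi_n(\zeta))}{\varepsilon_n}-\frac{u_n(\zeta)}{\delta_n}.$$
By Lemma 7(b), for each $r<1$ there is a constant $C_r$ with
$$\Big|P\Big(\frac{u_n(\zeta)}{\delta_n}\Big)\Big|\le\frac{C_r}{\varepsilon_n}\qquad(|\zeta|\le r). \tag{4}$$

Pass to a subsequence along which $\delta_n\log(1/\varepsilon_n)\to L$ and $u_n\to u$. The function $u$ is univalent, with $u(0)=0$ and $|u'(0)|=2$. So the domain $U=u(\mathbb D)$ has hyperbolic density exactly $1$ at $0$.

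Fix $\xi\in U$. By Rouché's theorem there is $r<1$ such that $u_n(r\mathbb D)$ contains a fixed disc about $\xi$ for all large $n$. In particular it contains the segment $[\xi,\xi+\delta_n]$ for large $n$. For every $w\in\mathbb C$,
$$a_me^{2\pi imw}=\int_0^1P(w+t)e^{-2\pi imt}\,dt .$$
Taking $w=\xi/\delta_n$ and using (4), we obtain
$$|a_m|\exp\big(-2\pi m\operatorname{Im}\xi/\delta_n\big)\le C_r/\varepsilon_n .$$
If $a_m\ne0$, take logarithms, multiply by $\delta_n$ and pass to the limit. This gives
$$-2\pi m\operatorname{Im}\xi\le L\qquad(\xi\in U,\ a_m\neq0).$$

Since $U$ is an open neighbourhood of $0$ and $P$ is not constant, we have $L>0$ and these inequalities are strict. For $m\ne0$, the half-plane $\{-2\pi m\operatorname{Im}\xi<L\}$ has density $2\pi|m|/L$ at $0$. If $a_m\ne0$ it contains $U$, so $2\pi|m|\le L$. Thus $P$ is a trigonometric polynomial and $U\subset L\Sigma_P$. Comparing densities at $0$ once more gives $\kappa(P)/L\le1$. ∎

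### Proof of Theorem 1(a)

A non-constant $P$ has $\kappa(P)\ge2\pi$. So by (b), a semiconjugacy satisfies $h_g\circ\psi=h_f+c$. The distance condition holds with $y=\psi(x)$.

Conversely, let $M$ be the supremum in the statement. Both $\psi\circ f$ and $g\circ\psi$ map $B(f^n(x),1)$ into $B(g^{n+1}(y),M+1)$. For large $n$, the function $h_g$ is injective on this ball by Proposition 9(b). Since
$$h_g\circ\psi\circ f=h_f+c+1=h_g\circ g\circ\psi,$$
the two maps agree on an open set, and hence on $X$. ∎

### Proof of Theorem 1(c)

Put
$$X=\Big\{x+iy:\ x>\sum_m|a_m|e^{-2\pi my}\Big\},\qquad Y=\{\operatorname{Re}w>0\}.$$
The series converges for all real $y$ to a convex function. Hence $X$ is a convex domain, and $X$ and $Y$ are conformally equivalent to $\mathbb D$. By Lemma 10, $w\mapsto w+1$ defines univalent zero-step maps $f$ of $X$ and $g$ of $Y$, with the identity as Koenigs function.

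The map $\psi(w)=w+P(w)$ sends $X$ into $Y$ and is a semiconjugacy satisfying (1). Since $\delta_n(g)\sim1/n$, we have $L(f,g)=\liminf\delta_n(f)\log n$.

If $P$ is constant, then $X$ is a half-plane and $L(f,g)=0$. If $P$ is not a trigonometric polynomial, then $L(f,g)=\infty$ by (b).

In the remaining case, fix a real base point $x_0\in X$ and a domain $\Sigma'\Subset\Sigma_P$ containing $0$. There is $\theta<1$ such that
$$\sum_m|a_m|\,n^{-2\pi m\operatorname{Im}\xi}=O(n^\theta)\quad\text{uniformly for }\xi\in\Sigma' .$$
Hence $x_0+n+(\log n)\Sigma'\subset X$ for large $n$. Writing $\lambda_{\Sigma'}$ for the hyperbolic density of $\Sigma'$, we get
$$\delta_n(f)\le d_{\Sigma'}\Big(0,\frac1{\log n}\Big)=\frac{\lambda_{\Sigma'}(0)+o(1)}{\log n}.$$
Letting $\Sigma'$ exhaust $\Sigma_P$ gives $\limsup\delta_n(f)\log n\le\kappa(P)$. Together with (b), this shows that $\delta_n(f)\log n\to\kappa(P)=L(f,g)$. ∎

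### Proof of Corollary 3

Write $h=h_f$ and $\delta_n=\delta_n(f)$.

Assume 1. Suppose first that $b\le a$. Then $\chi=f^b\circ\psi$ satisfies $\chi=f^{(a-b)n}\circ\chi\circ f^{pn}$ for all $n$. Therefore
$$d(\chi(x),\chi(x'))\le d(f^{pn}(x),f^{pn}(x'))\to0 .$$
So $\chi$ is constant, which is impossible because $f$ and $\psi$ are non-constant.

Thus $q=b-a\ge1$, and $f^a\circ\psi$ is a semiconjugacy from $f^p$ to $f^q$. By Proposition 9(b), the injectivity radius of $X$ tends to infinity along orbits, so no orbit of $f^p$ or $f^q$ tends to a puncture. These iterates are therefore zero-step maps, with Koenigs functions $h/p$ and $h/q$. By Lemma 7(d), their steps are asymptotic to $p\delta_{pn}\le p\delta_n$ and $q\delta_{qn}$.

Suppose $L(f^p,f^q)>0$, and put $t_n=1/\delta_n\to\infty$. Then for some $\alpha>0$ and all large $n$,
$$t_{qn}\ge e^{\alpha t_n}\ge2q\,t_n .$$
Iterating gives $t_{q^kn}\ge(2q)^kt_n$, which contradicts $t_m=O(m)$. So $L(f^p,f^q)=0$. Theorem 1(a) now gives $(h\circ\psi+a)/q=h/p+\text{const}$, which is 2 with $r=q/p$.

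Conversely, assume 2 with $r=q/p$. Then $h\circ\psi\circ f^p=h\circ f^q\circ\psi$. Two points with the same value of $h$ have the same image under $f^a$ for large $a$, because their orbits enter $V$. So the sets
$$\{x:\ f^a(\psi(f^p(x)))=f^{a+q}(\psi(x))\},\qquad a\ge0,$$
cover $X$. One of them is uncountable, and the identity theorem gives 1. ∎

### Proof of Corollary 4

If $u$ omits $p$, then it omits $p-n$ for all $n\ge0$. So $u$ is a semiconjugacy from $f$ to the translation $w\mapsto w+1$ of $\mathbb C\setminus\{p,p-1,p-2,\dots\}$. Now apply Lemma 10, inequality (3) and Theorem 1(a).

For sharpness, take $P(w)=e^{2\pi iw}$ in the proof of Theorem 1(c). There $\delta_n(f)\log n\to2\pi$, and the solution $w+e^{2\pi iw}$ has positive real part on $X$. ∎

## 5. Centralizers

### Proof of Theorem 2(a) for the disc

Let $F$ be a zero-step map of $\mathbb D$, with $H,V,\Omega$ as in Theorem K. After a conjugation we may assume $0\in V$.

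**Step 1: the isomorphism and (A1).** This step recovers [CDG1, Theorem 4.8]. Let $\Psi\in Z(F)$. By Theorem 1(a), $H\circ\Psi=H+c$. By the Schwarz–Pick lemma, $\Psi(V)\subset V$. Hence
$$\Omega+c\subset\Omega,\qquad \Psi=H_V^{-1}\circ(H+c)\ \text{ on }V. \tag{5}$$
So $c$ determines $\Psi$, and we write $\Psi=\Psi_c$. The map $\Psi\mapsto c$ is a continuous homomorphism, and its image $A_F$ contains $0$ and $1$.

Suppose $c_j\in A_F$ and $c_j\to c$. By Lemma 7(c), there is a disc $V_0\subset V$ with $H(V_0)+c\Subset\Omega$. By (5), $\Psi_{c_j}$ converges on $V_0$ to a non-constant function. By Vitali's theorem it converges locally uniformly in $\mathbb D$. The limit is a self-map $\Psi$ that commutes with $F$ and satisfies $H\circ\Psi=H+c$. Thus $A_F$ is closed and $c\mapsto\Psi_c$ is continuous.

**Step 2: (A2).** Fix $p\notin\Omega$ and $R>0$. For large $n$, the domain $\Omega$ contains the disc of radius $R$ about $p+n$. If $c\in A_F$ and $|c+n|<R$, then $p-c\in\Omega$. So $p\in\Omega$ by (5), a contradiction.

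**Step 3: (A3).** Put $A^*=\{c:\Omega+c\subset\Omega\}$, so that $A_F\subset A^*$. We have
$$\mathbb C\setminus A^*=\bigcup_{p\notin\Omega}(p-\Omega).$$
Each set $p-\Omega$ is connected, and by Lemma 7(c) it contains all sufficiently negative real numbers. So $\mathbb C\setminus A^*$ is connected and nonempty. Let $W$ be the component of $\mathbb C\setminus A_F$ containing it.

Suppose $U$ is another component. Then $\partial U\subset A_F$ and $\overline U\subset A^*$. Hence $H_V^{-1}(H(z)+c)$ is defined and continuous for $(c,z)\in\overline U\times V$. It is holomorphic on $U\times V$ and bounded by $1$. Expand it at $z=0$ as $\sum_k b_k(c)z^k$. By Cauchy's formula, each $b_k$ is bounded and continuous on $\overline U$ and holomorphic in $U$.

For $z\in\mathbb D$ consider the Fejér means
$$\sigma_N(c,z)=\sum_{k=0}^N\Big(1-\frac k{N+1}\Big)b_k(c)z^k .$$
For $c\in\partial U$ they are the Fejér means of the self-map $\Psi_c$, so $|\sigma_N(c,z)|\le1$.

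This inequality extends to $U$. Indeed, fix $c_*\in W$ and apply the maximum principle to $\sigma_N(c,z)^j/(c-c_*)$, which tends to $0$ as $c\to\infty$ in $\overline U$. We get
$$|\sigma_N(c,z)|^j\le\frac{|c-c_*|}{\operatorname{dist}(c_*,\partial U)}\qquad(c\in U),$$
and we let $j\to\infty$.

Now fix $c\in U$. By Montel's theorem, a subsequence of $\sigma_N(c,\cdot)$ converges in $\mathbb D$ to a function $\Psi$ with $|\Psi|\le1$ and Taylor coefficients $b_k(c)$. Since $V$ is connected, $\Psi=H_V^{-1}\circ(H+c)$ on $V$. So $\Psi$ is a non-constant self-map of $\mathbb D$. It commutes with $F$ on $V$, and hence on $\mathbb D$. Thus $c\in A_F$, a contradiction. ∎

### Proof of Theorem 2(a) in general

Let $F$ be the lift of $f$ given by Proposition 9. By part (c) of that proposition, the elements of $Z(f)$ are exactly the maps induced by those $\Psi_c\in Z(F)$ that descend to $X$. Hence
$$A_f=\{c\in A_F:\ \Pi\circ\Psi_c\circ\gamma=\Pi\circ\Psi_c\text{ for all }\gamma\in\Gamma\}.$$
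The isomorphism statement, (A1) and (A2) follow at once from the disc case. It remains to prove (A3).

Let $W$ be the component of $\mathbb C\setminus A_f$ containing the connected set $\mathbb C\setminus A_F$. Suppose $U$ is another component. Then $\overline U\subset A_F$ and $\partial U\subset A_f$.

The function $\Psi_c(z)$ is continuous on $\overline U\times\mathbb D$. It is holomorphic in $c\in U$ by Morera's theorem. Indeed, its integral around a triangle contained in $U$ is holomorphic in $z$ and vanishes on $V$ by (5).

On a segment from a point of $W$ to a point of $U$, let $b$ be the first point of $\overline U$. Then $b\in\partial U$, and every disc about $b$ meets $\mathbb C\setminus\overline U$.

Fix $\gamma\in\Gamma$. For $c\in\partial U$ there is $\theta_c\in\Gamma$ with $\Psi_c\circ\gamma=\theta_c\circ\Psi_c$. Since $\Gamma$ acts freely and properly discontinuously, continuity gives a disc $\Delta$ about $b$ such that $\theta_c=\theta_b$ for $c\in\partial U\cap\Delta$. For fixed $z$, consider
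$$c\longmapsto\Psi_c(\gamma(z))-\theta_b(\Psi_c(z))\qquad(c\in U\cap\Delta),$$
extended by zero to the rest of $\Delta$. This function is continuous on $\Delta$ and holomorphic off its zero set, so it is holomorphic by Radó's theorem. It vanishes on the nonempty open set $\Delta\setminus\overline U$, and hence identically.

By the identity theorem, $\Psi_c\circ\gamma=\theta_b\circ\Psi_c$ for all $c\in U$. Since $\gamma$ was arbitrary, $U\subset A_f$, a contradiction. ∎

### Proof of Theorem 2(b) and (c)

Let $A$ be admissible and put $X=\mathbb C\setminus(-A)$. This is a domain by (A1) and (A3). We claim that
$$X+c\subset X\iff c\in A. \tag{6}$$
If $c\in A$ and $w+c\in-A$, then $w\in-A-A\subset-A$. If $c\notin A$, then $-c\in X$ but $-c+c=0\notin X$. This proves (6).

By (A2) and Lemma 10, $f(w)=w+1$ is a zero-step map of $X$. Let $\varphi$ be its lift from Proposition 9. The Koenigs function of $\varphi$ is $\Pi$. Since $\Pi\circ\varphi=\Pi+1$, the map $\varphi$ is locally univalent.

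By (6) and Proposition 9(c), $A\subset A_f\subset A_\varphi$. Conversely, if $c\in A_\varphi$, then $\Pi\circ\Psi_c=\Pi+c$. So $X+c\subset X$, and $c\in A$. Thus $A_\varphi=A$, which proves (b).

If $0$ is isolated in $A$, then $X$ is not simply connected, so $\Pi(z)=\Pi(z')$ for some $z\ne z'$. Since $\Pi$ is the Koenigs function, $\varphi^n(z)=\varphi^n(z')$ for large $n$. Hence $\varphi$ is not univalent. If $0$ is not isolated in $A$, every zero-step map of $\mathbb D$ realizing $A$ is univalent by [CDG1, Theorem 4.4], quoted in the introduction. This proves (c). ∎

### Proof of Theorem 2(d)

Identify $\mathbb C$ with $\mathbb R^2$, and remove an open L-shaped channel from a half-plane:
$$T=\big((0,\tfrac85)\times(3,4)\big)\cup\big((\tfrac75,\tfrac85)\times(0,4)\big),\qquad A=\{0\}\cup\big(\{\operatorname{Re}c\ge1\}\setminus T\big).$$
The sum of two nonzero elements of $A$ has real part at least $2$, so it lies in $A$. The other admissibility conditions are clear.

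Let $c_0=\frac32+\frac i2\notin A$ and $S=(\frac75,\frac85)\times\{\frac52\}$. The rectangle $(\frac75,\frac85)\times(0,\frac52)$ contains $c_0$, and its boundary lies in $A\cup S$. So every unbounded connected subset of $\mathbb C\setminus A$ containing $c_0$ meets $S$.

Suppose $A=A_\varphi$ with $\varphi$ a univalent zero-step map of $\mathbb D$. Then $h_\varphi$ is univalent, so $D=h_\varphi(\mathbb D)$ is an unbounded simply connected domain, and $A=\{c:D+c\subset D\}$. Choose $w\in D$ with $k=w+c_0\notin D$. Let $K$ be the component of $\mathbb C\setminus D$ containing $k$. It is unbounded because $D$ is simply connected, and $K-D\subset\mathbb C\setminus A$.

The sets $K-w$ and $k-D$ are unbounded connected subsets of $\mathbb C\setminus A$ containing $c_0$. So there are $k'\in K$ and $w'\in D$ with $s_1=k'-w\in S$ and $s_2=k-w'\in S$. Then
$$s_1+s_2-c_0=k'-w'\notin A .$$
But this number has real part greater than $1$ and imaginary part $\frac92$, so it lies in $A$. This contradiction proves (d). ∎
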